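\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ess}{E^{\infty}_{\beta_0}}
\newcommand{\Eth}{E^{\rm th}}

\begin{document}

\title{Mitigation and amplification of the bath's action beyond spins:\\
multilevel ensembles with arbitrary collective coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spins that a bath cannot tell apart do not relax to the thermal energy. They stop short of it (mitigation) or, starting from a sufficiently inverted state, they overshoot it (amplification) [C. L. Latune, I. Sinayskiy, F. Petruccione, arXiv:1908.10384]. The known proof requires equally spaced levels and a coupling through the angular momentum. Here we prove mitigation for $n$ identical $d$-level particles with any spectrum and any collective coupling able to thermalise a single particle. It holds at all positive temperatures once $n$ exceeds a threshold independent of the temperatures, and for every $n\geq2$ at high temperatures. For ``ladder'' couplings, which include spins, anharmonic ladders and generic atoms, it holds for every $n\geq 2$ at all positive temperatures, and each added particle strictly increases the deviation from the thermal energy. For these couplings the amplification regime is delimited by a single threshold, which may depend on $n$. We also bound the heat, the entropy variation, the entropy production and the work of an Otto cycle, for every $n$, by those of at most $d(d-1)/2$ harmonic oscillators. One property of spins is lost: the action of the bath on the entropy of three-level atoms can be amplified.
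\end{abstract}

\maketitle

\section{Introduction}

A bath that does not distinguish the members of an ensemble acts on them through collective operators. This is the origin of superradiance \cite{Dicke}, and it also prevents full thermalisation. Latune, Sinayskiy and Petruccione determined the thermodynamic consequences for two qubits \cite{LSPpair} and then for $n$ spins of size $s$ \cite{LSP}. Let $\beta_0$ and $\beta_B$ be the inverse temperatures of the initial state and of the bath. They showed that, compared with independent dissipation, the energy variation is mitigated for $\beta_0/\beta_B>-1$ and amplified for $\beta_0/\beta_B<-1$, whereas the entropy variation is always mitigated. The heat capacity of spin ensembles was analysed in \cite{LSPcap}.

Most atoms, molecules and circuits are not spins. Yadin, Morris and Brandner \cite{Yadin} obtained the steady states of multilevel ensembles from Schur--Weyl duality, expressed thermodynamic quantities through characters, and studied limiting cases and Otto cycles; see also \cite{Boeyens}. To our knowledge, the inequalities of \cite{LSP} have not been established beyond spins. Their proof uses the fact that a single number, the total spin, labels the invariant subspaces and ranks their energies in the same way at all temperatures. With more levels there is no such ranking.

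In this paper we extend the result of \cite{LSP} in three directions. First, we prove mitigation for any spectrum and any thermalising collective coupling, at all positive temperatures, for all but finitely many $n$. For a wide class of couplings containing the spins, no $n\geq2$ is excluded, and the deviation from the thermal energy grows strictly with $n$. In \cite{LSP} the growth with $n$ was derived for extreme initial temperatures.

Secondly, we locate the amplification regime for this class. For generic atoms the relevant comparison between the initial state and the thermal state is majorisation, and the boundary is in general not $\beta_0=-\beta_B$.

Third, we turn the saturation effect of \cite{LSP,LSPcap} into a sharp bound valid for every coupling and every $n$. Finally, we show by an example that the mitigation of the entropy variation does not extend to three levels. The longer proofs are given in the Appendices.

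\section{Collective dissipation of multilevel systems}

We set $\hbar=k_B=1$ and consider $n$ non-interacting particles with $d\geq2$ levels. Each has the traceless Hamiltonian $h\neq0$, with eigenvalues $\epsilon_1\leq\dots\leq\epsilon_d$, and $H=\sum_{k=1}^n h^{(k)}$. In the Born, Markov and secular approximations \cite{Breuer}, and in the interaction picture, collective dissipation is described by
\be\label{me}
\frac{d\rho}{dt}=-i[H_{\rm LS},\rho]+\sum_{r,\omega}\gamma_r(\omega)\Big(V_r(\omega)\rho V_r^\dagger(\omega)-\tfrac12\{V_r^\dagger(\omega)V_r(\omega),\rho\}\Big),
\qquad V_r(\omega)=\sum_{k=1}^n v_r^{(k)}(\omega).
\ee
Here $r$ labels the coupling channels, $[h,v_r(\omega)]=-\omega v_r(\omega)$, $v_r(-\omega)=v_r^\dagger(\omega)$, and $\gamma_r(-\omega)=e^{-\beta_B\omega}\gamma_r(\omega)>0$. The Lamb shift $H_{\rm LS}$ is a real combination of the $V_r^\dagger(\omega)V_r(\omega)$. By the \emph{coupling} we mean the family of jump operators $v_r(\omega)$.

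Our only standing assumption is that the coupling is \emph{thermalising}: only multiples of the identity commute with all the $v_r(\omega)$. By Spohn's criterion \cite{Spohn}, a Lindblad equation whose jump operators form a self-adjoint family with trivial commutant drives every state to a unique steady state. A single particle therefore relaxes to $\tau(\beta_B)$, where $\tau(\beta):=e^{-\beta h}/z(\beta)$. Under independent dissipation the ensemble reaches $\rho^{\rm th}(\beta_B):=\tau(\beta_B)^{\otimes n}$, of energy $\Eth(\beta_B)=n\,e(\beta_B)$, with $e(\beta):=\Tr h\tau(\beta)$.

We take $\beta_B>0$ throughout. Baths at negative temperature are covered by reversing the signs of $h$, $\beta_0$ and $\beta_B$.

\section{Multilevel ensembles}\label{secens}

We use standard facts of representation theory \cite{Hall,Humphreys}. Let $\fg$ be the complex Lie algebra generated by the traceless parts of the $v_r(\omega)$. It is closed under adjoints and acts irreducibly, so it is semisimple. The commutator with $h$ is a derivation of $\fg$. All such derivations are inner, so $h\in\fg$ by Schur's lemma. We write $G\subset{\rm SU}(d)$ for the associated compact group. The spins of \cite{LSP} correspond to $\fg=\mathfrak{sl}(2)$ and $d=2s+1$.

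If $\fg$ has several simple factors, $\mathbb C^d$ is a tensor product and $h$ is a sum with one term per factor. The probabilities introduced below then factorise and the energies add, factors with zero Hamiltonian contributing nothing. The results on general couplings thus follow from the case of a \emph{simple} $\fg$, which we assume from now on.

Let $\fa$ be a maximal commuting space of Hermitian elements of $\fg$ containing $h$, with scalar product $x\cdot y:=\Tr xy$. Weights and roots are regarded as vectors of $\fa$, and $W$ is the Weyl group. We put $a:=-h$ and choose the positive roots $\Phi^+$ so that
\be
\omega_\alpha:=\alpha\cdot a\geq0\qquad(\alpha\in\Phi^+).
\ee
The simple roots are denoted by $\alpha_k$, and $\delta$ is half the sum of the positive roots. A vector $x$ is \emph{dominant} if all $\alpha_k\cdot x\geq0$, and $C$ is the open chamber where all $\alpha_k\cdot x>0$. We write $y'\succeq y$ if $y'-y$ is a non-negative combination of simple roots, or equivalently if $x\cdot y'\geq x\cdot y$ for all dominant $x$. This \emph{dominance order} is only a partial order.

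The Hilbert space splits into \emph{sectors},
\be
(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda {\cal H}_\lambda\otimes\mathbb C^{l_\lambda},
\ee
where ${\cal H}_\lambda$ is the irreducible representation of highest weight $\lambda$ and dimension $d_\lambda$. Its character is $\chi_\lambda(x):=\Tr_{{\cal H}_\lambda}e^{x}$, $x\in\fa$. The label $\lambda$ replaces the total spin.

We call the coupling \emph{full} if $\fg=\mathfrak{sl}(d)$. The $\lambda$ are then partitions of $n$, and $\succeq$ is majorisation. More generally, we speak of a \emph{ladder} coupling if the weights of the one-particle space $\mathbb C^d$ are totally ordered by $\succeq$. Spins and full couplings are of this kind. By Appendix \ref{appladder}, a thermalising coupling is also a ladder coupling in each of the following situations:
\begin{itemize}
\item the levels are non-degenerate and the bath induces transitions between all neighbouring levels, whatever the spacings, the matrix elements and the other transitions;
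\item the frequencies $\epsilon_j-\epsilon_i$, $i<j$, are non-zero and pairwise distinct (the coupling is then full);
\item $d$ is prime, for instance $d=3$.
\end{itemize}

\section{Steady states}

In the sector $\lambda$, the operators in \eqref{me} act only on ${\cal H}_\lambda$, and they act irreducibly. The probability $p_\lambda$ of each sector is conserved, and by Spohn's criterion ${\cal H}_\lambda$ relaxes to its own Gibbs state $\rho^{\rm th}_\lambda(\beta_B)$, as in \cite{LSP,Yadin}. The partition function and the energy of that state are
\be
Z_\lambda(\beta)=\chi_\lambda(\beta a),\qquad e_\lambda(\beta)=-\partial_\beta\ln Z_\lambda(\beta).
\ee
For $\lambda\neq0$, $e_\lambda(\beta)$ decreases strictly with $\beta$, down to $e_\lambda(\infty)=-\lambda\cdot a$. Any initial state leads to the energy $\sum_\lambda p_\lambda e_\lambda(\beta_B)$. The initial state $\rho^{\rm th}(\beta_0)$ leads to
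\be\label{ss}
\rho^\infty_{\beta_0}(\beta_B)=\bigoplus_\lambda p_\lambda(\beta_0)\,\rho^{\rm th}_\lambda(\beta_B)\otimes\frac{\mathbb I}{l_\lambda},
\qquad p_\lambda(\beta)=\frac{l_\lambda Z_\lambda(\beta)}{z(\beta)^n}.
\ee

\section{Steady state energy}

We have to compare
\be
\Ess(\beta_B)=\sum_\lambda p_\lambda(\beta_0)e_\lambda(\beta_B)
\qquad\text{with}\qquad
\Eth(\beta_B)=\sum_\lambda p_\lambda(\beta_B)e_\lambda(\beta_B).
\ee
Two properties of individual sectors will be used. The first is that comparable sectors never exchange their energy ranking (Appendices \ref{apporder} and \ref{appgamma}):
\be\label{order}
\lambda\succeq\mu,\quad\lambda\neq\mu\quad\Longrightarrow\quad e_\lambda(\beta)<e_\mu(\beta)\quad\text{for all }\beta>0.
\ee
Integrated from $\beta=0$, this gives $Z_\lambda/d_\lambda\geq Z_\mu/d_\mu$. That weaker inequality is known: it was conjectured for Schur polynomials in \cite{CGS}, proved in \cite{Sra}, and extended in \cite{MN,MS}. For incomparable weights, a ratio of characters need not be monotonic \cite{Shachar}.

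The second property bounds the energy fluctuations of every sector (Appendix \ref{appcap}):
\be\label{cap}
0\leq-e_\lambda'(\beta)\leq-U'(\beta)\leq\frac{R}{\beta^2},
\qquad U(\beta):=\sum_{\alpha\in\Phi^+,\ \omega_\alpha>0}\frac{\omega_\alpha}{e^{\beta\omega_\alpha}-1},\qquad\beta>0.
\ee
Here $R\leq d(d-1)/2$ is the number of terms in the sum, so that $U$ is the thermal energy of $R$ harmonic oscillators. In particular,
\be\label{ground}
0\leq e_\lambda(\beta)+\lambda\cdot a\leq U(\beta).
\ee

\subsection{Mitigation of the bath's action}\label{secmit}

Our main result is the following. \emph{For every $h$ and every thermalising coupling there are constants $\beta_1>0$ and $n_0$ such that, for all $\beta_B>0$ and $\beta_0\geq0$ with $\beta_0\neq\beta_B$,}
\be\label{main}
0<\frac{\Ess(\beta_B)-\Eth(\beta_0)}{\Eth(\beta_B)-\Eth(\beta_0)}<1
\ee
\emph{in each of the following cases:}
\begin{enumerate}
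\item[(a)] \emph{$n\geq2$ and the coupling is a ladder coupling;}
\item[(b)] \emph{$n\geq2$ and $\beta_0,\beta_B\leq\beta_1$;}
\item[(c)] \emph{$n\geq n_0$.}
\end{enumerate}
\emph{In cases (a) and (b), $|\Eth(\beta_B)-\Ess(\beta_B)|$ is strictly increasing in $n$.}

The left inequality in \eqref{main} holds because the $e_\lambda$ decrease with $\beta$. The right one says that
\be
D_n:=\Eth(\beta_B)-\Ess(\beta_B)
\ee
has the sign of $\beta_0-\beta_B$. It does not follow directly from \eqref{order}, since even three-level atoms have incomparable sectors. We therefore build the ensemble one particle at a time.

Write ${\cal H}_\lambda\otimes\mathbb C^d=\bigoplus_\nu c_\lambda^\nu\,{\cal H}_\nu$. Adding a particle transforms the distribution $p_\lambda(\beta)$ by the transition probabilities
\be
T_\beta(\nu|\lambda)=\frac{c^\nu_\lambda\, Z_\nu(\beta)}{Z_\lambda(\beta)\,z(\beta)},
\ee
a Markov chain known from the theory of random walks in Weyl chambers \cite{OConnell,LLP}. Differentiation gives
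\be\label{dT}
\partial_\beta T_\beta(\nu|\lambda)=-T_\beta(\nu|\lambda)\,[e_\nu(\beta)-e_\lambda(\beta)-e(\beta)].
\ee
Summing over $\nu$, we find $\sum_\nu T_\beta(\nu|\lambda)e_\nu(\beta)=e_\lambda(\beta)+e(\beta)$. With $\lambda$ running over the sectors of $n$ particles, it follows that
\begin{align}
D_{n+1}-D_n&=\sum_\lambda p_\lambda(\beta_0)\sum_\nu\big[T_{\beta_B}(\nu|\lambda)-T_{\beta_0}(\nu|\lambda)\big]e_\nu(\beta_B)\nonumber\\
&=\sum_\lambda p_\lambda(\beta_0)\int_{\beta_B}^{\beta_0}{\cal K}_\lambda(t,\beta_B)\,dt.\label{incr}
\end{align}
The second line uses \eqref{dT}, and ${\cal K}_\lambda(t,\beta)$ is the covariance of $e_\nu(t)$ and $e_\nu(\beta)$ under $T_t(\cdot|\lambda)$,
\be\label{cov}
{\cal K}_\lambda(t,\beta)=\frac12\sum_{\nu,\nu'}T_t(\nu|\lambda)T_t(\nu'|\lambda)\,[e_\nu(t)-e_{\nu'}(t)]\,[e_\nu(\beta)-e_{\nu'}(\beta)].
\ee
Now $D_1=0$, ${\cal K}_0=0$, and sectors $\lambda\neq0$ are always present. Both the sign of $D_n$ and its strict growth thus follow if ${\cal K}_\lambda(t,\beta)>0$ for all $\lambda\neq0$ and all relevant $t,\beta>0$.

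For $\lambda\neq0$, at least two different $\nu$ occur. Indeed, the spaces of operators on ${\cal H}_\lambda$ and on $\mathbb C^d$ both contain the trivial and the adjoint representation. The commutant of $\fg$ on the tensor product therefore has dimension at least two, while the highest component appears only once.

Moreover, each $\nu$ has the form $\lambda+w$, with $w$ a weight of $\mathbb C^d$. For a ladder coupling, the sectors that can be reached from a given $\lambda$ are consequently \emph{totally} ordered. By \eqref{order}, every term of \eqref{cov} with $\nu\neq\nu'$ is positive. This proves case (a).

For other couplings, incomparable pairs can appear in \eqref{cov}. Appendix \ref{apphigh} shows that ${\cal K}_\lambda(t,\beta)$ is still positive for $0<t,\beta\leq\beta_1$, with $\beta_1$ independent of $\lambda\neq0$. This proves case (b). Appendix \ref{applarge} combines (b) with \eqref{cap} to obtain case (c).

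\subsection{Saturation effect}

Integrating \eqref{cap} gives, for every coupling, every $n$ and all $\beta_0,\beta_B>0$,
\be\label{heat}
|\Ess(\beta_B)-\Eth(\beta_0)|\leq|U(\beta_B)-U(\beta_0)|\leq R\,|\beta_B^{-1}-\beta_0^{-1}|.
\ee
The whole ensemble never exchanges more heat than $R$ oscillators. For non-degenerate $h$, the first inequality becomes an equality as $n\to\infty$ (Appendix \ref{appcap}), so it cannot be improved uniformly in $n$. For spins $R=1$, and one recovers the saturation found in \cite{LSP,LSPcap}.

Equation \eqref{heat} also quantifies the mitigation. The ratio in \eqref{main} is at most
\be\label{ratio}
\frac1n\,\frac{U(\beta_B)-U(\beta_0)}{e(\beta_B)-e(\beta_0)}.
\ee
At given temperatures this provides an explicit size beyond which \eqref{main} holds. That size diverges at high temperatures, in contrast with $n_0$.

\subsection{Amplification of the bath's action}\label{secamp}

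Let $w_+$ be the highest weight of $\mathbb C^d$. All sectors satisfy $nw_+\succeq\lambda$. By \eqref{order}, no initial state, entangled or not, ends with an energy below $e_{nw_+}(\beta_B)$. This minimum is attained by the states of the sector $nw_+$, and
\be\label{top}
e_{nw_+}(\beta_B)<\Eth(\beta_B)\qquad(n\geq2)
\ee
for every coupling, since other sectors have positive thermal probability.

We now take an inverted thermal state, $\beta_0<0$, and $n\geq2$. The ensemble loses energy. The action of the bath is mitigated if $\Ess(\beta_B)>\Eth(\beta_B)$ and amplified if $\Ess(\beta_B)<\Eth(\beta_B)$.

Call the system \emph{symmetric} if $uhu^\dagger=-h$ for some $u\in G$. Then $p_\lambda(-\beta_0)=p_\lambda(\beta_0)$. In cases (a)--(c), with $|\beta_0|$ in place of $\beta_0$, we obtain the same rule as for spins: mitigation for $-\beta_B<\beta_0<0$ and amplification for $\beta_0<-\beta_B$. Every ladder coupling is symmetric or full (Appendix \ref{appladder}), so within this class only full couplings remain.

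For a full coupling we can treat any product state $\sigma^{\otimes n}$, including states with coherences. We denote the final energy by $E^\infty_\sigma(\beta_B)$. The $p_\lambda$ form the Schur--Weyl distribution, which depends only on the eigenvalues $\sigma_1\geq\dots\geq\sigma_d$. Recall that $\sigma$ majorises $\sigma'$ if $\sum_{i\leq k}\sigma_i\geq\sum_{i\leq k}\sigma_i'$ for all $k$. O'Donnell and Wright proved that the two Schur--Weyl distributions are then the marginals of a joint distribution supported on pairs $\lambda\succeq\lambda'$ (Theorem 1.11 of \cite{OW}). Together with \eqref{order}, this yields
\be\label{schur}
\sigma\text{ majorises }\sigma'\quad\Longrightarrow\quad E^\infty_\sigma(\beta_B)\leq E^\infty_{\sigma'}(\beta_B).
\ee

If $\beta$ and $\beta'$ have the same sign and $|\beta|\geq|\beta'|$, then $\tau(\beta)$ majorises $\tau(\beta')$. Hence $\Ess(\beta_B)$ increases with $\beta_0$ on $\beta_0\leq0$ and decreases on $\beta_0\geq0$. It does so strictly, because it is analytic in $\beta_0$ and, by \eqref{main}, not constant. At $\beta_0=0$ it exceeds $\Eth(\beta_B)$. There is therefore a unique threshold $\beta^*_n\in[-\infty,0)$ such that
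\be\label{threshold}
\beta_0<\beta_n^*:\ \text{amplification},\qquad\qquad
\beta_0>\beta_n^*,\ \beta_0\neq\beta_B:\ \text{mitigation}.
\ee
Suppose that the highest level is non-degenerate. Then $\tau(\beta_0)$ becomes pure as $\beta_0\to-\infty$, only the sector $nw_+$ survives, and $\beta^*_n$ is finite by \eqref{top}. For $n=2$ and $n\to\infty$ it is the negative solution of
\be\label{thresholds}
\Tr\tau(\beta_2^*)^2=\Tr\tau(\beta_B)^2,\qquad\qquad
\sum_{i=1}^d\epsilon_i\,\frac{e^{-\beta^*_\infty\epsilon_{d+1-i}}}{z(\beta^*_\infty)}=e(\beta_B),
\ee
respectively. The first equation holds because the two sectors of a pair have different energies and probabilities $(1\pm\Tr\sigma^2)/2$. For the second, $\lambda/n$ converges in probability to the ordered spectrum of $\sigma$ \cite{KW}, so \eqref{ground} gives $E^\infty_\sigma(\beta_B)/n\to\sum_i\epsilon_i\sigma_i$. For $\sigma=\tau(\beta_0)$ this limit increases strictly from $\epsilon_1$ to $0$ as $\beta_0$ goes from $-\infty$ to $0$, which forces $\beta_n^*\to\beta^*_\infty$.

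As an example, take a $\Lambda$ atom with levels $(0,0,\Delta)$, up to a shift, whose two transitions couple to separate channels. The coupling is full. With $x=e^{-\beta_B\Delta}$, Eq.~\eqref{thresholds} gives
\be
e^{-\beta_2^*\Delta}=\frac{4-x}{1+2x},\qquad e^{-\beta^*_\infty\Delta}=\frac2x-1,
\qquad\text{so that}\qquad\beta^*_\infty<-\beta_B<\beta_2^*.
\ee
The same pair of temperatures can thus produce amplification for two atoms and mitigation for many, which never happens for spins.

\subsection{Local state}

For full couplings the comparison extends from the energy to the whole one-particle steady state $\rho_{\rm Loc}(\sigma)$:
\be\label{local}
\sigma\text{ majorises }\sigma'\quad\Longrightarrow\quad\rho_{\rm Loc}(\sigma)\text{ majorises }\rho_{\rm Loc}(\sigma').
\ee
Indeed, by Schur--Weyl duality the steady state has the form \eqref{ss}, with the Schur--Weyl probabilities. It commutes with permutations and with the occupation numbers $N_i$ of the levels. So $\rho_{\rm Loc}$ is diagonal, with populations $\sum_\lambda p_\lambda\langle N_i\rangle_\lambda/n$. These are non-increasing in $i$, as one sees by pairing the states of a sector that differ by the exchange of the levels $i$ and $i+1$. By Eq.~\eqref{meanweight} below, each partial sum $\langle N_1+\dots+N_k\rangle_\lambda$ is non-decreasing in the dominance order. The joint distribution of \cite{OW} then gives \eqref{local}.

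Since $\tau(\beta_B)^{\otimes n}$ is stationary, a particle that starts purer than $\tau(\beta_B)$ in the sense of majorisation also ends purer, and likewise for more mixed states.

\section{Steady state entropy}

Let $S^\infty_{\beta_0}(\beta_B)$ and $S^{\rm th}(\beta)$ be the von Neumann entropies of \eqref{ss} and of $\rho^{\rm th}(\beta)$, and put
\be\label{vdef}
{\cal V}(t):=-\partial_t\Ess(t)=-\sum_\lambda p_\lambda(\beta_0)e_\lambda'(t).
\ee
Only the Gibbs states within the sectors change, so $S^\infty_{\beta_0}(\beta_B)-S^{\rm th}(\beta_0)=\int_{\beta_B}^{\beta_0}t\,{\cal V}(t)\,dt$. For $\beta_0>0$, Eq.~\eqref{cap} gives
\be
|S^\infty_{\beta_0}(\beta_B)-S^{\rm th}(\beta_0)|\leq R\,|\ln(\beta_0/\beta_B)|
\ee
for every $n$. To compare with independent dissipation we use the identity
\be\label{relent}
S^{\rm th}(\beta_B)-S^\infty_{\beta_0}(\beta_B)=\beta_BD_n+S\big[\rho^\infty_{\beta_0}(\beta_B)\,\|\,\rho^{\rm th}(\beta_B)\big],
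\ee
whose last term is a relative entropy. When the bath heats the ensemble, $\beta_0>\beta_B$, we conclude in cases (a)--(c) that
\be
S^{\rm th}(\beta_0)<S^\infty_{\beta_0}(\beta_B)<S^{\rm th}(\beta_B).
\ee

For spins the entropy variation is also mitigated under cooling \cite{LSP}. This fails in general. Take two of the above $\Lambda$ atoms with $\beta_0=0$, so that the initial entropy is $\ln9$. The symmetric and antisymmetric sectors have probabilities $2/3$ and $1/3$, and their ground levels have degeneracies $3$ and $1$. As $\beta_B\to\infty$,
\be
S^\infty_{0}(\beta_B)\to\frac23\ln\frac92+\frac13\ln3=\frac13\ln\frac{243}{4},
\qquad S^{\rm th}(\beta_B)\to\ln4=\frac13\ln\frac{256}{4}.
\ee
A sufficiently cold bath therefore removes \emph{more} entropy through collective dissipation, although by \eqref{main} it removes less energy.

\section{Free energy and entropy production}

With $F=E-S/\beta_B$, the entropy production is $\Sigma=-\beta_B\Delta F$. By \eqref{relent}, its independent and collective values differ by a relative entropy. The reduction of $\Sigma$ and $|\Delta F|$ found in \cite{LSP} thus holds for every coupling, for this standard reason. Equation \eqref{cap} shows how large the reduction is. For all $\beta_0,\beta_B>0$ and every $n$,
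\be
\Sigma^\infty_{\beta_0}(\beta_B)=\int_{\beta_0}^{\beta_B}(\beta_B-t)\,{\cal V}(t)\,dt
\leq R\Big(\frac{\beta_B}{\beta_0}-1-\ln\frac{\beta_B}{\beta_0}\Big),
\ee
whereas $\Sigma^{\rm th}=nS[\tau(\beta_0)\|\tau(\beta_B)]$. The reduction by a factor of order $n$, obtained in \cite{LSP} for spins at low temperatures, therefore occurs for all couplings and all pairs of distinct positive temperatures.

\section{Applications and perspectives}

Consider the Otto cycle of \cite{LSP}, in which the Hamiltonian alternates between $H$ and $\zeta H$, with baths at temperatures $T_h>T_c$ and $T_c/T_h\leq\zeta\leq1$. The $p_\lambda$ are fixed by the preparation. For \emph{any} preparation and any $n$, Eq.~\eqref{cap} bounds the work extracted per cycle:
\begin{align}
W_{\rm ext}&=(1-\zeta)\sum_\lambda p_\lambda\big[e_\lambda(1/T_h)-e_\lambda(\zeta/T_c)\big]
\leq(1-\zeta)\big[U(1/T_h)-U(\zeta/T_c)\big]\nonumber\\
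&\leq R\,(1-\zeta)(T_h-T_c/\zeta)\leq R\big(\sqrt{T_h}-\sqrt{T_c}\big)^2.
\end{align}
For non-degenerate $h$, the last expression is the supremum over preparations, $n$, $\zeta$ and the overall scale of $h$. It is approached by taking a thermal preparation with $0<\beta_0<\infty$ and $\zeta=\sqrt{T_c/T_h}$, letting $n\to\infty$ (Appendix \ref{appcap}), and then scaling $h$ to zero. The collective enhancements of \cite{LSP,LSPcap,Yadin} are thus subject to a ceiling on the work per cycle, which a full coupling raises by a factor $d(d-1)/2$ over spins.

Regarding state protection, \eqref{heat} limits the heat absorbed by a cold ensemble of any size without any knowledge of the rates. Regarding cooling, \eqref{schur} ranks the product preparations and \eqref{top} identifies the best preparation of all.

\section{Concluding remarks}

The mitigation of the bath's action on the energy does not depend on the algebra of angular momentum. For ladder couplings it holds for every $n\geq2$ and all positive temperatures, and a single threshold separates it from amplification. For all other thermalising couplings it holds at all positive temperatures when $n\geq n_0$.

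One case is left open: couplings that are not of ladder type, with $2\leq n<n_0$, outside the high-temperature region and not covered by \eqref{ratio}. We know of no counterexample there, and by \eqref{incr} it would be enough to prove that \eqref{cov} is always positive. The constant $\beta_1$ comes from a compactness argument, so $\beta_1$ and $n_0$ are not explicit. Finally, all our statements concern the ideal dynamics \eqref{me}. Weak inhomogeneities are expected to turn these steady states into long-lived transients, as discussed for spins in \cite{LSP}.

\appendix

\section{Ladder couplings}\label{appladder}

\emph{Sufficient conditions.} If $h$ is non-degenerate, its eigenvectors $|i\rangle$ are weight vectors, with weights $w_i$ such that $w_i\cdot a=-\epsilon_i$. Suppose $\langle i|v|i+1\rangle\neq0$ for some $v\in\fg$. Decomposing $v$ into root components shows that $w_i-w_{i+1}$ is a root. It is positive because its product with $a$ is positive. If this happens for all $i$, then $w_1\succeq\dots\succeq w_d$.

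If the transition frequencies are non-zero and distinct, each jump operator with $\omega\neq0$ is a multiple of some $|i\rangle\langle j|$. For a thermalising coupling these transitions form a connected graph, and their commutators generate $\mathfrak{sl}(d)$.

If $d$ is prime, a theorem of Gabber (Theorem 1.6 of \cite{Katz}) states that an irreducible semisimple subalgebra of $\mathfrak{sl}(d)$ is $\mathfrak{sl}(2)$ in its $d$-dimensional representation, $\mathfrak{so}(d)$, $\mathfrak{sl}(d)$, or $G_2$ with $d=7$. In each case the weights form a chain.

\emph{Ladder couplings are symmetric or full.} Two distinct weights obtained from $w_+$ by subtracting the same number of simple roots are incomparable, so a ladder coupling has no such pair. Recall that $w-\alpha_k$ is a weight whenever $w$ is a weight with $w\cdot\alpha_k>0$. Hence exactly one node $k$ of the Dynkin diagram has $w_+\cdot\alpha_k>0$. Likewise, subtracting from $w_+$ the simple roots along any self-avoiding path starting at $k$ gives a weight. There is thus at most one such path of each length, and the diagram is a line with $k$ at one end.

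For the types $A_1$, $B$, $C$, $F_4$ and $G_2$, the Weyl group contains $-1$ and the system is symmetric. For $A_m$ with $m\geq2$, number the nodes from $k=1$. If $w_+$ were twice the fundamental weight or a higher multiple, both $w_+-2\alpha_1$ and $w_+-\alpha_1-\alpha_2$ would be weights. So $w_+$ is fundamental, $d=m+1$, and the coupling is full.

\section{Ordering of the sectors}\label{apporder}

Weyl's formula reads
\be\label{weyl}
\chi_\lambda(x)=\frac{\psi(x,\lambda+\delta)}{\psi(x,\delta)},\qquad
\psi(x,y):=\sum_{s\in W}\sgn(s)\,e^{x\cdot sy},\qquad
\psi(x,\delta)=\prod_{\alpha\in\Phi^+}2\sinh\frac{\alpha\cdot x}{2}.
\ee
For $x,y\in C$, the reflection principle \cite{Grabiner,BBO} gives
\be\label{bridge}
q(x,y):=e^{-x\cdot y}\psi(x,y)={\rm Prob}\big(B_t\in C\text{ for all }t\in[0,1]\big),
\ee
where $B$ is a Brownian bridge from $x$ to $y$. We show that, for $x,y,y'\in C$,
\be\label{psiorder}
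y'\succeq y\quad\Longrightarrow\quad\nabla_x\ln\psi(x,y')\succeq\nabla_x\ln\psi(x,y).
\ee
The method is a monotone coupling. Such couplings are known for other orders on non-intersecting bridges \cite{CH,AH}.

Fix an integer $N\geq2$ and $M>0$, and let $f(t)=\min(t,0)^2$. For $z=(z_1,\dots,z_{N-1})\in\fa^{N-1}$, with $z_0=x$ and $z_N=y$, define
\be
A(z)=\frac N2\sum_{j=1}^N|z_j-z_{j-1}|^2+M\sum_{j=1}^{N-1}\sum_kf(\alpha_k\cdot z_j),
\qquad K(x,y)=\int e^{-A(z)}dz.
\ee
Then $\nabla_x\ln K(x,y)=N(\langle z_1\rangle_y-x)$, the average being taken with the density $e^{-A}/K$. The function $A$ is uniformly convex and has a Lipschitz gradient. The means of the Langevin process $dz=-\nabla A\,dt+\sqrt2\,d{\cal W}$ therefore converge to these averages.

Run the processes $z$ and $z'$ for the endpoints $y$ and $y'$, with the same noise and the same initial condition. Write $z_j'-z_j=\sum_k\xi_{j,k}\alpha_k$. The boundary values are $\xi_{0,k}=0$ and $\xi_{N,k}\geq0$. The noise cancels, and for $0<j<N$,
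\be
\dot\xi_{j,k}=N(\xi_{j+1,k}+\xi_{j-1,k}-2\xi_{j,k})-g_{j,k}(t)\sum_m(\alpha_k\cdot\alpha_m)\,\xi_{j,m},
\ee
where $g_{j,k}(t)\in[0,2M]$ is a difference quotient of $Mf'$. Distinct simple roots satisfy $\alpha_k\cdot\alpha_m\leq0$. This linear system thus has bounded coefficients, non-negative off-diagonal coefficients and a non-negative source. After multiplying the unknowns by $e^{Lt}$ with $L$ large, all coefficients are non-negative, so the solution starting from zero stays non-negative. Hence $\langle z_1\rangle_{y'}\succeq\langle z_1\rangle_y$.

It follows that $K(x,y')/K(x,y)$ does not decrease when a dominant vector is added to $x$. Up to a factor depending only on $N$,
\be
K(x,y)=e^{-|x-y|^2/2}\;\mathbb E\exp\Big[-M\sum_{j,k}f(\alpha_k\cdot B_{j/N})\Big].
\ee
Let $M\to\infty$, and then $N\to\infty$ along powers of two. The expectation tends to $q(x,y)$, because the bridge is continuous and almost surely does not touch a wall without crossing it. The limit of $K(x,y')/K(x,y)$ is $\psi(x,y')/\psi(x,y)$ times a constant independent of $x$. This ratio inherits the monotonicity, and differentiating gives \eqref{psiorder}.

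By \eqref{weyl} and continuity, for every dominant $x$,
\be\label{meanweight}
\lambda\succeq\mu\quad\Longrightarrow\quad\nabla\ln\chi_\lambda(x)\succeq\nabla\ln\chi_\mu(x).
\ee
Set $x=\beta a$. The scalar product with $a$ gives $e_\lambda(\beta)\leq e_\mu(\beta)$; strictness is shown in Appendix \ref{appgamma}. For a full coupling, the traceless part of the projector on the $k$ lowest levels is dominant. The scalar product with it gives the ordering of partial sums used for \eqref{local}.

\section{Energy fluctuations of a sector}\label{appcap}

\emph{The bound.} In \eqref{bridge}, write $B_t=B^0_t+(1-t)x+ty$, with $B^0$ a bridge from $0$ to $0$. The constraints at finitely many times define a convex set in the variables $(x,B^0)$, and $B^0$ is Gaussian. Marginals of log-concave functions are log-concave \cite{Prekopa}. Passing to the limit, $\ln q(x,y)$ is concave in $x\in C$, and so is $\ln\psi(x,y)$.

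Apply this along $x=\beta a+\eta\delta$, with $\eta>0$. Equation \eqref{weyl} gives
\be
\partial_\beta^2\ln\chi_\lambda(\beta a+\eta\delta)\leq\sum_{\alpha\in\Phi^+}\frac{\omega_\alpha^2}{4\sinh^2[(\beta\omega_\alpha+\eta\,\alpha\cdot\delta)/2]}.
\ee
The terms with $\omega_\alpha=0$ vanish. Letting $\eta\to0$ and using $\sinh t\geq t$, we obtain \eqref{cap}. The root vectors with $\omega_\alpha>0$ are linearly independent and strictly triangular in an ordered eigenbasis of $h$, so $R\leq d(d-1)/2$.

\emph{Sharpness.} Let $h$ be non-degenerate. No root vector commutes with it, so all $\omega_\alpha>0$. With $y=\lambda+\delta$, Eq.~\eqref{weyl} gives
\be
e_\lambda(\beta)=-\lambda\cdot a+U(\beta)-\partial_\beta\ln\sum_{s\in W}\sgn(s)\,e^{-\beta(y-sy)\cdot a}.
\ee
For $s\neq1$, the vector $y-sy$ is a non-negative combination of simple roots, and its length is at least the distance from $y$ to the walls of $C$. The last term therefore tends to zero, for every $\beta>0$, when all $\alpha_k\cdot\lambda\to\infty$. It is bounded by \eqref{ground}. It remains to show that all $\alpha_k\cdot\lambda\to\infty$ in probability under $p_\lambda(\beta_0)$, for $0<\beta_0<\infty$.

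Measure jointly the sector $\lambda$ and the total weight $w_{\rm tot}$ in $\rho^{\rm th}(\beta_0)$. Always $\lambda\succeq w_{\rm tot}$, and the mean of $(\lambda-w_{\rm tot})\cdot a$ is at most $U(\beta_0)$ by \eqref{ground}. So the mean of $|\lambda-w_{\rm tot}|$ is bounded in $n$. By the law of large numbers, $w_{\rm tot}/n$ tends to the mean weight $\bar w$ of $\tau(\beta_0)$. Pairing each weight with its reflection in the wall of $\alpha_k$ gives $\alpha_k\cdot\bar w>0$, which completes the argument.

\section{An auxiliary function}\label{appgamma}

Let $\pi(y)=\prod_{\alpha\in\Phi^+}\alpha\cdot y$, so that $d_\lambda=\pi(\lambda+\delta)/\pi(\delta)$. Harish-Chandra's formula \cite{HC} states that $\psi(x,y)$ is a positive constant times $\pi(x)\pi(y)\int_Ge^{\Tr xuyu^\dagger}du$. Let $X$ be the projection on $\fa$ of $u^\dagger au$, with $u$ Haar distributed, and define
\be
I(y):=\mathbb E\,e^{X\cdot y},\qquad\Gamma(y):=y\cdot\nabla\ln I(y).
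\ee
Both functions are real analytic on $\fa$ and $W$-invariant, and
\be\label{egamma}
Z_\lambda(\beta)=d_\lambda\frac{I(\beta(\lambda+\delta))}{I(\beta\delta)},\qquad
e_\lambda(\beta)=-\frac{\Gamma(\beta(\lambda+\delta))-\Gamma(\beta\delta)}{\beta}.
\ee
We have $|X|\leq|a|$, so $\ln I$ is Lipschitz. Since $\fg$ is simple, $X$ has mean zero and covariance $\kappa\,\mathbb I$ with $\kappa>0$. Hence $\Gamma(y)=\kappa|y|^2+O(|y|^3)$. From here on, $c$ and $L$ denote positive constants that depend only on $h$ and the coupling and may change from line to line. We need three properties.

(P1) \emph{$\Gamma$ is non-decreasing on $C$ for the order $\succeq$; equivalently, $\nabla\Gamma$ is dominant on $C$.} To see this, insert Harish-Chandra's formula in \eqref{psiorder}, cancel $\pi(x)$, let $x\to a$, and take the scalar product with $a$.

(P2) \emph{$\Gamma(y)\geq c\,|y|^2/(1+|y|)$ and $|\nabla\Gamma(y)|\geq c\min(|y|,1)$.} The function $\ln I$ has a positive definite Hessian and vanishes at $0$ together with its gradient. So $\ln I(y)\geq c|y|^2$ for $|y|\leq1$, and by convexity $\ln I(y)\geq c|y|$ for $|y|\geq1$. With the convex function $\phi(t)=\ln I(ty)$, we have $\Gamma(y)=\phi'(1)\geq\phi(1)$ and $y\cdot\nabla\Gamma(y)=\phi'(1)+\phi''(1)\geq\phi(1)$.

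(P3) \emph{The Hessian of $\Gamma$ is bounded on $\fa$.} Weight the law of $X$ by $e^{X\cdot y}/I(y)$ and let $\tilde X$ be the centred variable. For a unit vector $u$,
\be
\partial_u^2\Gamma(y)=2\big\langle(\tilde X\cdot u)^2\big\rangle+\big\langle(\tilde X\cdot u)^2\,\tilde X\cdot y\big\rangle.
\ee
As $|\tilde X|\leq2|a|$, it suffices to bound $\langle(\tilde X\cdot y)^2\rangle=\phi''(1)$. For $a,y\in C$, the function $\ln\psi(ta,y)=\phi(t)+|\Phi^+|\ln t+{\rm const}$ is concave by Appendix \ref{appcap}. Hence $\phi''(1)\leq|\Phi^+|$. This extends to dominant $a$ and all $y$ by continuity and $W$-invariance.

We can now complete the proof of \eqref{order}. Suppose $\Gamma(y')=\Gamma(y)$ for distinct $y'\succeq y$ in $C$. By (P1), $\Gamma$ is constant on the segment joining them, and by analyticity on the whole line. This contradicts (P2). Strictness then follows from \eqref{egamma}.

\section{Mitigation at high temperatures}\label{apphigh}

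We prove that there is $\beta_1>0$ such that ${\cal K}_\lambda(t,\beta)>0$ for all $\lambda\neq0$ and $0<t,\beta\leq\beta_1$. If not, there is a sequence of triples $(\lambda,t,\beta)$ with $\lambda\neq0$, $t,\beta\to0$ and ${\cal K}_\lambda(t,\beta)\leq0$. We omit the sequence index and put $y=\lambda+\delta$. After passing to a subsequence, either $\lambda$ is constant or $|y|\to\infty$.

\emph{Constant $\lambda$.} By \eqref{egamma}, ${\cal K}_\lambda(t,\beta)/(t\beta)$ tends to $\kappa^2$ times the variance of $|\nu+\delta|^2$ under $T_0(\cdot|\lambda)$. At least two values of $\nu$ occur, and $|\nu+\delta|$ is strictly largest for $\nu=\lambda+w_+$. The limit is positive, a contradiction.

\emph{Diverging $y$.} Define the $W$-invariant function and the unit vector
\be
F_\beta(x):=\frac{\Gamma(\beta x)-\Gamma(\beta y)}{\beta\,|\nabla\Gamma(\beta y)|},\qquad
u_\beta:=\frac{\nabla\Gamma(\beta y)}{|\nabla\Gamma(\beta y)|},
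\ee
and similarly $F_t$ and $u_t$. By \eqref{egamma}, ${\cal K}_\lambda(t,\beta)$ is a positive multiple of the covariance of $F_t(\nu+\delta)$ and $F_\beta(\nu+\delta)$. Along a further subsequence, $u_\beta\to u$ and $u_t\to u'$, and these unit vectors are dominant by (P1). Taylor's formula with (P2) and (P3) gives, for each fixed vector $w$,
\be\label{taylor}
F_\beta(y+w)=u_\beta\cdot w+O\big(\max(\beta,1/|y|)\big)\to u\cdot w,\qquad F_t(y+w)\to u'\cdot w.
\ee
Since $\ln I$ is Lipschitz and $\nu-\lambda$ is bounded, $T_t(\nu|\lambda)=T_0(\nu|\lambda)[1+O(t)]$ uniformly in $\lambda$. We may thus compute the limiting covariance with $T_0$.

The Racah--Speiser rule states that $\sum_\nu c_\lambda^\nu\,\varphi(\nu+\delta)=\sum_w\varphi(y+w)$ for every $W$-antisymmetric function $\varphi$, where $w$ runs over the $d$ weights of $\mathbb C^d$ with multiplicity. Taking $\varphi=\pi F$ with $F$ invariant, we get
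\be\label{racah}
\sum_\nu T_0(\nu|\lambda)F(\nu+\delta)=\frac1d\sum_wF(y+w)\prod_{\alpha\in\Phi^+}\Big(1+\frac{\alpha\cdot w}{\alpha\cdot y}\Big).
\ee
We apply this to $F_t$, $F_\beta$ and $F_tF_\beta$.

The point $y$ may stay close to some walls. As it lies on a lattice, we can assume that each $\alpha_k\cdot y$ is either constant or tends to infinity. Let $J$ be the set of simple roots of the first kind. Let $W_J$ be the group generated by their reflections, and $\pi_J(y)$ the product of the $\alpha\cdot y$ over the positive roots in their span. The product in \eqref{racah} tends to $\pi_J(y+w)/\pi_J(y)$, which is constant along the sequence.

For $\alpha_k\in J$, the reflection of $y$ differs from $y$ by a fixed non-zero multiple of $\alpha_k$, and $F_\beta$ and $F_t$ vanish there. By \eqref{taylor}, $u\cdot\alpha_k=u'\cdot\alpha_k=0$. The functions $w\mapsto u\cdot w$ and $w\mapsto u'\cdot w$ are therefore $W_J$-invariant. So is the family of weights, and we may average the product over $W_J$. Now
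\be
\frac1{|W_J|}\sum_{s\in W_J}\pi_J(y+sw)=\pi_J(y).
\ee
Indeed, the left-hand side is a $W_J$-antisymmetric polynomial in $y$, hence divisible by $\pi_J$, and its part of highest degree is $\pi_J$. In the limit, the product in \eqref{racah} can thus be replaced by $1$.

Since $\sum_ww=0$, the covariance tends to
\be
\frac1d\sum_w(u\cdot w)(u'\cdot w)=\frac{u\cdot u'}{d}.
\ee
For a simple Lie algebra all entries of the inverse Cartan matrix are positive, so two non-zero dominant vectors have a positive scalar product. This contradicts ${\cal K}_\lambda(t,\beta)\leq0$.

\section{Mitigation in large ensembles}\label{applarge}

We prove case (c). We fix $b\in(0,\beta_1/2]$ in Step 1, after which constants may depend on $b$. If both inverse temperatures are at most $\beta_1$, case (b) applies. The three steps below cover all other pairs, each for $n$ beyond a threshold independent of $\beta_0$ and $\beta_B$.

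\emph{Step 1: $\beta_B<b$ and $\beta_0>\beta_1$.} We have $|a|\,|\lambda+\delta|\geq\lambda\cdot a\geq-e_\lambda(\beta_0)$. The mean of $|\lambda+\delta|$ under $p_\lambda(\beta_0)$ is therefore at least $c_1n$, with $c_1=|e(\beta_1)|/|a|>0$. The function $t^2/(1+t)$ is convex and increasing, and $\Gamma(\beta\delta)\leq L\beta^2$ by (P3). Equation \eqref{egamma}, (P2) and Jensen's inequality give
\be
-\Ess(\beta_B)\geq n\beta_B\,\frac{c\,c_1^2}{1/n+c_1\beta_B}-L\beta_B.
\ee
On the other hand $-\Eth(\beta_B)\leq Ln\beta_B$, because $e(0)=0$ and $e'$ is bounded. Choose $b$ so small that $c\,c_1/b>4L$. Then $\Ess(\beta_B)<\Eth(\beta_B)$ as soon as $n\geq1/(c_1b)$.

\emph{Step 2: $\beta_0<b$ and $\beta_B>\beta_1$.} By \eqref{ground}, and by case (b) with the bath at $b$,
\be
\Ess(\beta_B)\geq\Ess(b)-U(b)>n\,e(b)-U(b).
\ee
For large $n$ this exceeds $n\,e(\beta_1)$, and hence $\Eth(\beta_B)$.

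\emph{Step 3: $\beta_0,\beta_B\geq b$.} Let $\Delta$ be the gap between the two lowest distinct eigenvalues of $h$. Keeping only two levels in the variance of $h$ gives, for $t\geq0$,
\be\label{varlow}
-\partial_t\Eth(t)=n\Var_{\tau(t)}(h)\geq n\,\Delta^2d^{-2}e^{-t\Delta}.
\ee
We bound the collective quantity ${\cal V}(t)$ of \eqref{vdef} from above.

Call a sector \emph{low} if it contains a ground state of $H$. Its excitation energies ${\cal E}$, of degeneracies $g_{\cal E}$, are either $0$ or at least $\Delta$. By \eqref{ground},
\be
\ln\sum_{\cal E}\frac{g_{\cal E}}{g_0}e^{-b{\cal E}/2}=\int_{b/2}^\infty[e_\lambda(t)+\lambda\cdot a]\,dt\leq\int_{b/2}^\infty U(t)\,dt<\infty,
\ee
uniformly in $\lambda$. For ${\cal E}\geq\Delta$ and $t\geq b$ we have ${\cal E}^2e^{-t{\cal E}}\leq Le^{-t\Delta}e^{-b{\cal E}/2}$. The variance is at most the second moment, so $-e_\lambda'(t)\leq Le^{-t\Delta}$ in every low sector.

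The other sectors are orthogonal to the ground space of $H$. Their total probability is at most the probability that some particle is initially excited, and hence at most $\min(1,nd\,e^{-\beta_0\Delta})$. Using \eqref{cap} for them, we obtain
\be\label{vup}
{\cal V}(t)\leq Le^{-t\Delta}+\min(1,nd\,e^{-\beta_0\Delta})\,|U'(t)|,\qquad t\geq b.
\ee
Since $U$ and $U'$ vanish at infinity,
\be
\eta_n:=\frac1n+\sup_{t\geq b}\Big\{\min\big(e^{t\Delta}/n,\,1\big)\big[U(t)+|U'(t)|\big]\Big\}\longrightarrow0\qquad(n\to\infty).
\ee

For $b\leq t\leq\beta_0+1/\Delta$, Eq.~\eqref{vup} gives ${\cal V}(t)\leq L\eta_n\,ne^{-t\Delta}$. For large $n$ this is smaller than \eqref{varlow}. Integrating between $\beta_0$ and $\beta_B$ proves \eqref{main} whenever $\beta_B\leq\beta_0+1/\Delta$.

If instead $\beta_B>\beta_0+1/\Delta$, then \eqref{vup} and \eqref{varlow} give
\be
\Eth(\beta_0)-\Ess(\beta_B)\leq\int_{\beta_0}^\infty{\cal V}(t)\,dt\leq L\eta_n\,ne^{-\beta_0\Delta},\qquad
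\Eth(\beta_0)-\Eth(\beta_B)\geq c\,ne^{-\beta_0\Delta}.
\ee
Again \eqref{main} follows for large $n$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{Dicke} R. H. Dicke, {\it Coherence in spontaneous radiation processes}, Phys. Rev. {\bf 93}, 99 (1954).
\bibitem{LSPpair} C. L. Latune, I. Sinayskiy, and F. Petruccione, {\it Energetic and entropic effects of bath-induced coherences}, Phys. Rev. A {\bf 99}, 052105 (2019).
\bibitem{LSP} C. L. Latune, I. Sinayskiy, and F. Petruccione, {\it Thermodynamics from indistinguishability: mitigating and amplifying the effects of the bath}, arXiv:1908.10384.
\bibitem{LSPcap} C. L. Latune, I. Sinayskiy, and F. Petruccione, {\it Collective heat capacity for quantum thermometry and quantum engine enhancements}, arXiv:2004.00032.
\bibitem{Yadin} B. Yadin, B. Morris, and K. Brandner, {\it Thermodynamics of permutation-invariant quantum many-body systems: a group-theoretical framework}, arXiv:2206.12639.
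\bibitem{Boeyens} J. Boeyens, B. Yadin, and S. Nimmrichter, {\it How exchange symmetry impacts performance of collective quantum heat engines}, arXiv:2408.08797.
\bibitem{Breuer} H.-P. Breuer and F. Petruccione, {\it The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{Spohn} H. Spohn, {\it An algebraic condition for the approach to equilibrium of an open $N$-level system}, Lett. Math. Phys. {\bf 2}, 33 (1977).
\bibitem{Hall} B. C. Hall, {\it Lie Groups, Lie Algebras, and Representations}, 2nd ed. (Springer, 2015).
\bibitem{Humphreys} J. E. Humphreys, {\it Introduction to Lie Algebras and Representation Theory} (Springer, 1972).
\bibitem{CGS} A. Cuttler, C. Greene, and M. Skandera, {\it Inequalities for symmetric means}, Eur. J. Combin. {\bf 32}, 745 (2011).
\bibitem{Sra} S. Sra, {\it On inequalities for normalized Schur functions}, Eur. J. Combin. {\bf 51}, 492 (2016).
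\bibitem{MN} C. McSwiggen and J. Novak, {\it Majorization and spherical functions}, Int. Math. Res. Not. {\bf 2022}, 3977 (2022).
\bibitem{MS} C. McSwiggen and S. Sahi, {\it Majorization inequalities from logarithmic convexity}, arXiv:2605.12680.
\bibitem{Shachar} A. Shachar, {\it Crossing laws for principal Schur specializations and quantum dimensions}, arXiv:2612.49719.
\bibitem{OConnell} N. O'Connell, {\it A path-transformation for random walks and the Robinson--Schensted correspondence}, arXiv:math/0203177.
\bibitem{LLP} C. Lecouvey, E. Lesigne, and M. Peign\'e, {\it Random walks in Weyl chambers and crystals}, arXiv:1010.2341.
\bibitem{OW} R. O'Donnell and J. Wright, {\it Efficient quantum tomography}, arXiv:1508.01907.
\bibitem{KW} M. Keyl and R. F. Werner, {\it Estimating the spectrum of a density operator}, Phys. Rev. A {\bf 64}, 052311 (2001).
\bibitem{Katz} N. M. Katz, {\it Exponential Sums and Differential Equations} (Princeton University Press, 1990).
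\bibitem{Grabiner} D. J. Grabiner, {\it Brownian motion in a Weyl chamber, non-colliding particles, and random matrices}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 35}, 177 (1999).
\bibitem{BBO} P. Biane, P. Bougerol, and N. O'Connell, {\it Littelmann paths and Brownian paths}, Duke Math. J. {\bf 130}, 127 (2005).
\bibitem{CH} I. Corwin and A. Hammond, {\it Brownian Gibbs property for Airy line ensembles}, Invent. Math. {\bf 195}, 441 (2014).
\bibitem{AH} A. Aggarwal and J. Huang, {\it Strong characterization for the Airy line ensemble}, arXiv:2308.11908.
\bibitem{Prekopa} A. Pr\'ekopa, {\it On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{HC} Harish-Chandra, {\it Differential operators on a semisimple Lie algebra}, Amer. J. Math. {\bf 79}, 87 (1957).
\end{thebibliography}

\end{document}
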